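# THE SELBERG CLASS BELOW DEGREE ONE: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

It is expected that a Dirichlet series with a functional equation and an Euler product comes from an automorphic form, and in particular that its degree is an integer. The usual setting for this question is the class $\mathcal S$ of Selberg [11]. Its members are the series

$$F(s)=\sum_{n=1}^\infty \frac{a_n}{n^s}\qquad (s=\sigma+it)$$

with the following four properties.

(1) Analyticity: for some integer $m\ge 0$, the function $(s-1)^mF(s)$ is entire and has finite order.

(2) Ramanujan hypothesis: $a_n\ll_\varepsilon n^\varepsilon$ for each $\varepsilon>0$.

(3) Functional equation: there are $|\omega|=1$, $Q>0$, $w_j>0$ and $\Re\mu_j\ge0$ such that, with

$$\gamma(s)=\omega Q^s\prod_{j=1}^k\Gamma(w_js+\mu_j),$$

the function $\Phi=\gamma F$ satisfies $\Phi(s)=\overline{\Phi(1-\bar s)}$.

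(4) Euler product: $a_1=1$ and $\log F(s)=\sum b_nn^{-s}$, where $b_n$ is supported on the prime powers $n>1$ and $b_n\ll n^\theta$ for some $\theta<1/2$.

The degree of $F$ is $d_F=2\sum w_j$, an empty sum being $0$. The main theorem of Conrey and Ghosh on small degrees [3, Theorem 3.1] says that $d_F<1$ forces $F=1$.

**Remarks**

(1) The impossibility of $0<d_F<1$ goes back to Richert [10] and Bochner [1]. Other proofs are due to Molteni [8] and to Kaczorowski and Perelli [6].

(2) The argument of [3] writes $\sum a_ne^{-nz}$ as a Mellin integral, moves the contour across all the poles of $\Gamma(s)$, and estimates the series of residues. Periodicity then shows that the sum is entire, so that its Fourier coefficients $a_n$ are small. In degree $0$, a further argument shows that $F$ is a Dirichlet polynomial and examines the roots of its Euler factors.

(3) The shortest versions of these steps that we have seen are the following. For entire series, Furmaniak [4, §7] crosses only finitely many poles and takes Fourier coefficients of the boundary values of $\sum a_ne^{-nz}$. In degree $0$, Raghunathan [9, §4] reduces to a Dirichlet polynomial and then shows that it has no zeros.

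In this note we prove the whole theorem with no auxiliary periodic function, no contour shift or residues, and no reduction to Dirichlet polynomials. The idea is that $\log n$ lies at distance about $1/n$ from its neighbours. The $n$-th term of a Dirichlet series is therefore *exactly* a weighted average of vertical translates of the series, on the scale $n$. On the line $\sigma=-A$ that term has size $|a_n|n^A$, while the average is $O(n^{d_F(A+1/2)})$. So the coefficients decay rapidly when $d_F<1$, and Liouville's theorem finishes the proof.

## 2. A bound for the coefficients.

We write $f\asymp g$ when $f\ll g$ and $g\ll f$. Besides Fourier inversion and Liouville's theorem we use two textbook facts (see [13]), both of which are also needed in [3].

**Stirling's formula:** For fixed real $x$ and $|y|\to\infty$,

$$|\Gamma(x+iy)|\asymp|y|^{x-1/2}e^{-\pi|y|/2}.$$

**Phragmén–Lindelöf principle:** Suppose that $f$ is holomorphic on a closed vertical strip and is $O(\exp(|t|^C))$ there for some $C>0$. If $f$ is bounded on both edges, then it is bounded on the strip.

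**Lemma 2.1.** *Let $G(s)=\sum c_nn^{-s}$ converge absolutely for $\sigma>1$ and extend to an entire function of finite order. Let $A,B\ge0$, and suppose that $G(-A+it)\ll(1+|t|)^B$ for real $t$. Then*

$$c_n\ll n^{B-A}.$$

*Proof.* Fix a smooth function $\phi$ with $\phi(0)=1$ and $\phi(u)=0$ for $|u|\ge1/2$. By Fourier inversion,

$$\phi(u)=\int_{-\infty}^\infty K(v)e^{-iuv}\,dv,$$

where $K(v)$ decays faster than any power of $|v|$. For distinct positive integers $l$ and $n$ we have $n|\log(l/n)|\ge n\log(1+1/n)\ge1/2$. Hence for $\sigma>1$, termwise integration gives

$$\int_{-\infty}^\infty G(s+inv)\,n^{inv}K(v)\,dv=\sum_{l=1}^\infty\frac{c_l}{l^s}\,\phi\Big(n\log\frac ln\Big)=\frac{c_n}{n^s}.\tag{2.1}$$

The Phragmén–Lindelöf principle, applied to $G(s)(s+A+1)^{-B}$ on $-A\le\sigma\le2$, shows that $G(s)\ll(1+|t|)^B$ throughout $\sigma\ge-A$. The integral in (2.1) therefore converges locally uniformly on this closed half-plane, and (2.1) holds there by analytic continuation and continuity. At $s=-A$ it gives

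$$|c_n|\,n^A\ll\int_{-\infty}^\infty(1+n|v|)^B|K(v)|\,dv\le n^B\int_{-\infty}^\infty(1+|v|)^B|K(v)|\,dv\ll n^B.\qquad\blacksquare$$

Isolating one frequency by a kernel with compactly supported Fourier transform is a classical device for series with gaps; see Ingham [5]. Bounds of this type are also classical. Up to a factor $n^\varepsilon$, the lemma can be extracted from Bohr's comparison of the summability and order functions of a Dirichlet series [2]. Kahane [7] has a related inequality for the order function. Both results are described in [4, §§2–3]. What we offer is the direct route through (2.1), together with the ending below.

## 3. Functions of degree less than one.

**Theorem 3.1 (Conrey–Ghosh).** *The only member of $\mathcal S$ of degree less than $1$ is the constant function $1$.*

*Proof.* Let $F\in\mathcal S$ have degree $d<1$. Let $m\ge0$ be the order of its pole at $s=1$, and put

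$$G(s)=(1-2^{1-s})^mF(s)=\sum_{n=1}^\infty\frac{c_n}{n^s}.$$

By (1) and (2), $G$ is entire of finite order and its series converges absolutely for $\sigma>1$.

Taking absolute values in (3) gives

$$|F(\sigma+it)|=\left|\frac{\gamma(1-\sigma+it)}{\gamma(\sigma+it)}\right|\,|F(1-\sigma+it)|.$$

By (4), $\log F$ is bounded for $\sigma\ge2$, so $|F|\asymp1$ there. For fixed $\sigma$ and large $|t|$, Stirling's formula shows that the $j$-th gamma function contributes $\asymp|t|^{w_j(1-2\sigma)}$ to the quotient. Thus for each fixed $A\ge1$,

$$|G(-A+it)|\asymp|F(-A+it)|\asymp|t|^{d(A+1/2)}\qquad(|t|\to\infty).\tag{3.1}$$

Apply Lemma 2.1 with $A=3/(1-d)$ and $B=d(A+1/2)$. Since $B-A=d/2-3$, we obtain

$$c_n\ll n^{-5/2}.$$

The series for $G$ therefore converges absolutely for $\sigma>-3/2$, and $G$ is bounded on the line $\sigma=-1$. By (3.1) with $A=1$, this forces $d=0$.

So $\gamma$ contains no gamma functions, and

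$$|F(\sigma+it)|=Q^{1-2\sigma}|F(1-\sigma+it)|.\tag{3.2}$$

As $F$ is regular at $0$, it is regular at $1$. Hence $m=0$ and $a_n=c_n\ll n^{-5/2}$. In particular, the numbers

$$\delta_p=\sum_{r\ge1}|a_{p^r}|\,p^{-r/2}$$

have a finite sum over the primes $p$.

For large $\sigma$, expand $\log F$ in powers of $F-1$ and compare the terms indexed by powers of $p$. This gives the identity of formal power series

$$\sum_{r\ge1}b_{p^r}x^r=\log\Big(1+\sum_{r\ge1}a_{p^r}x^r\Big).$$

Whenever $\delta_p\le1/2$, it follows that

$$\sum_{r\ge1}|b_{p^r}|\,p^{-r/2}\le\delta_p+\delta_p^2+\delta_p^3+\cdots\le2\delta_p.$$

For each of the finitely many other primes, the sum on the left converges because $\theta<1/2$. Hence $\sum|b_n|n^{-1/2}<\infty$, and the formula $F(s)=\exp\big(\sum b_nn^{-s}\big)$ persists for $\sigma\ge1/2$. Together with (3.2), this gives the uniform estimates

$$|F(s)|\asymp1\quad(\sigma\ge1/2),\qquad\qquad|F(s)|\asymp Q^{1-2\sigma}\quad(\sigma\le1/2).$$

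Thus $F$ and $1/F$ are both entire. The first is bounded if $Q\le1$, and the second is bounded if $Q\ge1$. By Liouville's theorem $F$ is constant, and the constant is $a_1=1$. $\blacksquare$

The idea of using $\theta<1/2$ and the functional equation to exclude zeros on both sides of the critical line is not new. It is applied to finite Euler products in [3, §5], by Soundararajan [12], and in [9]. Here the decay of the $a_n$ makes it unnecessary to show first that the product is finite.

The proof that $d=0$ used (4) only to obtain $|F|\asymp1$ on vertical lines far to the right. This holds for every nonzero absolutely convergent Dirichlet series, because the first nonzero term dominates. Without (4), therefore, (3.1) still holds for all large $A$. Lemma 2.1 then makes $G$ bounded on every vertical line, and again $d=0$. So the argument also excludes $0<d<1$ in the extended Selberg class of [6].

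The two consequences drawn in [3] follow at once.

**Corollary 3.2.** *Call $F\in\mathcal S$ primitive if it is not a product of two members of $\mathcal S$ that both differ from $1$. Then every member of $\mathcal S$ is a product of primitive functions, and every member of degree less than $2$ is primitive.*

*Proof.* The estimate (3.1) holds in every degree. It shows that $d_F$ depends only on $F$ and that degrees add under multiplication. By Theorem 3.1, a factorization of $F\neq1$ into members of $\mathcal S$ other than $1$ has at most $d_F$ factors. This gives the second assertion, and a factorization of greatest length gives the first. $\blacksquare$
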